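# Sharp Rates for Rudin–Osher–Fatemi Denoising of Images with Curved Edges

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the risk of least squares with an isotropic total variation penalty, the Rudin–Osher–Fatemi estimator, for images with smooth edges observed in Gaussian white noise of level $\varepsilon$. Worst-case theory for bounded variation gives a mean squared error of order $\varepsilon$, while the minimax rate for such images is $\varepsilon^{4/3}$.

We prove that the optimally tuned estimator has error $\varepsilon^{8/7}$ at the indicator of every set with $C^2$ boundary. Its worst-case error over piecewise $C^2$ "cartoon" images is $\varepsilon^{16/15}$. Both rates are exact up to logarithmic factors, and the lower bounds hold for every value of the tuning parameter. For binary images, thresholding the estimator attains $\varepsilon^{4/3}$ up to a logarithmic factor.

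Total variation denoising thus adapts to the smoothness of edges. It improves on wavelet thresholding by a power of the noise level, and falls short of curvelets by another.

## 1 Introduction

The estimator of Rudin, Osher and Fatemi (1992), ROF for short, is a standard tool of image processing, valued above all for preserving edges (Chambolle et al., 2010). Statisticians judge the treatment of edges by the risk on images that are smooth away from a smooth curve. This risk is known for wavelet, wedgelet and curvelet estimators. To our knowledge it has not been determined for ROF, and no bound better than the one for arbitrary images of bounded variation was available. We settle the question up to logarithmic factors.

### 1.1 Review of the literature

Rates refer to the squared $L^2$ error. The noise level $\varepsilon$ corresponds to a sample size $n=\varepsilon^{-2}$. Three lines of work are relevant.

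- **Smooth edges.** For $C^2$ edges the minimax rate is $\varepsilon^{4/3}$ (Korostelev and Tsybakov, 1993). Up to logarithms it is attained by wedgelets for piecewise constant images (Donoho, 1999) and by curvelets for piecewise $C^2$ images (Candès and Donoho, 2004). Wavelet thresholding reaches only $\varepsilon$.

- **Statistical theory of total variation.** On bounded variation classes the rate is $\varepsilon$, up to logarithms. See Hütter and Rigollet (2016) and Sadhanala et al. (2016) for the anisotropic penalty on a grid, and del Álamo et al. (2021) for a constrained isotropic estimator. Faster rates are known for images made of axis-parallel rectangles. Chatterjee and Goswami (2021) obtain them for the anisotropic penalty, and Ortelli and van de Geer (2020) for a penalty on the mixed derivative. Zhang (2026) and Chatterjee and Ghoshal (2026) give recent pointwise analyses of discrete total variation denoising.

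- **Deterministic theory of ROF.** Under a source condition, Burger and Osher (2004) bound the error in Bregman distance, and Chambolle et al. (2017) prove convergence of the level lines. These results need the noise to be small in $L^2$, which white noise is not.

### 1.2 Contributions

We prove an oracle inequality for ROF (Theorem 7) and derive the following rates from it. Logarithmic factors are omitted.

| Images | Estimator | Tuning $\lambda$ | Rate | Result |
|---|---|---|---|---|
| binary, $C^2$ edge | ROF | $\varepsilon^{4/7}$ | $\varepsilon^{8/7}$ | Theorem 8 |
| piecewise $C^2$, $C^2$ edge | ROF | $\varepsilon^{4/5}$ | $\varepsilon^{16/15}$ | Theorem 9 |
| binary, $C^2$ edge | thresholded ROF | constant | $\varepsilon^{4/3}$ | Theorem 10 |

In the first two rows we prove matching lower bounds for all $\lambda>0$. In the first row the lower bound holds at each individual image. The rate in the third row is the minimax rate.

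### 1.3 Technical tools

The upper bounds follow the scheme of Ortelli and van de Geer (2020), which builds on the projection argument of Dalalyan et al. (2017). The noise is split into a projected part and a remainder. An interpolating matrix matches the signs of the jumps and leaves enough slack to absorb the remainder. Its cost is computed by partial integration. We carry this scheme over to the isotropic penalty.

- The interpolating matrix becomes a vector field that matches the normals of the edge. Such fields are the calibrations of the deterministic theory. Their slack is quadratic in the angle between the field and the image gradient.

- We project the noise on thin rectangles aligned with the field. Their shape is the parabolic one familiar from curvelets. The slack absorbs the tangential part of the remainder, and the normal part is small because the rectangles are thin. The resulting exponent $4/3$ also governs the competition between length and white noise in grid matching (Leighton and Shor, 1989) and in the random field Ising model (Ding and Wirth, 2023).

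- The lower bounds use a separate argument. It combines the comparison principle for ROF with translation invariance and a Gaussian change of measure.

### 1.4 Organization of the paper

Section 2 fixes notation and Section 3 defines the model and the estimator. Section 4 previews the main result for a disc. Section 5 contains the oracle inequality, Section 6 the main results and Section 7 the lower bounds. Section 8 concludes. The lemmas are proved in the appendices.

## 2 Notation and definitions

### 2.1 Function notation

Images are functions on the torus $\mathbb T=(\mathbb R/\mathbb Z)^2$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mathbb T)$, $\|\cdot\|_q$ for the $L^q$ norm and $\bar f=\int f$. The area of a set $E$ is $|E|$, and $B(x,\rho)$ is the open disc with center $x$ and radius $\rho$.

### 2.2 Total variation

For $f\in BV(\mathbb T)$ let $Df=e_f|Df|$, with $|e_f|=1$, be the polar decomposition of its derivative. The total variation is $\mathrm{TV}(f)=|Df|(\mathbb T)$. For a unit vector $\tau$ put $D_\tau f=\tau\cdot Df$.

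We use standard facts on $BV$ (Ambrosio et al., 2000): lower semicontinuity, the coarea formula, the inequality $\mathrm{TV}(f\wedge g)+\mathrm{TV}(f\vee g)\le \mathrm{TV}(f)+\mathrm{TV}(g)$, and the Sobolev inequality $\|f-\bar f\|_2\le C_S\mathrm{TV}(f)$. We also use the Poincaré inequality on an open rectangle $I$ with sides $\ell$ and $w$ in directions $\tau$ and $\nu$. If $f_I$ is the mean of $f$ on $I$, then
$$\int_I|f-f_I|\le \ell\,|D_\tau f|(I)+w\,|D_\nu f|(I).\tag{1}$$

### 2.3 Image classes

Fix $0<r_0\le1/8$ and $M\ge1$.

**Definition (Regular set).** A nonempty open set $\Omega$ with closure in $(0,1)^2$ is *regular* if $\partial\Omega$ is $C^2$ and each of its points is touched by a disc of radius $r_0$ inside $\Omega$ and by one inside $\mathbb T\setminus\Omega$.

Let $d$ be the signed distance to $\partial\Omega$, positive inside. For a regular set, $d$ is $C^2$ on $\{|d|<r_0\}$, and $\|D^2d\|\le2/r_0$ on $\{|d|\le r_0/2\}$. For $r\le r_0$ the tube $\{|d|<r\}$ has area $2r\,\mathrm{TV}(1_\Omega)$. In particular $\mathrm{TV}(1_\Omega)\le 1/(2r_0)$.

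**Definition (Cartoon image).** The class $\mathcal C$ consists of the images $f_11_\Omega+f_21_{\mathbb T\setminus\Omega}$, where $\Omega$ is regular and $f_1,f_2\in C^2(\mathbb T)$ have values, gradients and Hessians bounded by $M$.

### 2.4 Pixel projection

Divide $\mathbb T$ into $m\times m$ half-open square pixels. Let $P$ be the orthogonal projection on the functions that are constant on each pixel. It preserves order and commutes with translations by $m^{-1}\mathbb Z^2$.

**Lemma 1 (Pixel averaging).** For $f\in BV$ and $i=1,2$,
$$|D_iPf|(\mathbb T)\le|D_if|(\mathbb T),\qquad \mathrm{TV}(Pf)\le\sqrt2\,\mathrm{TV}(f),\qquad \|f-Pf\|_1\le\sqrt2\,\mathrm{TV}(f)/m .$$

*Proof.* See Appendix A.1.

## 3 Preliminaries

### 3.1 The model

We observe $f^0$ in white noise of level $\varepsilon$. ROF needs a function as its input, so we average the observation over pixels:
$$Y=Pf^0+\varepsilon\xi .$$
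The pixel values of $\xi$ are independent $N(0,m^2)$. Hence $\langle\xi,\varphi\rangle\sim N(0,\|P\varphi\|_2^2)$ for $\varphi\in L^2$. Throughout we assume, for a fixed $A$, that
$$\varepsilon^{-4/3}\le m\le\varepsilon^{-A}.$$
The lower limit keeps the pixelation error below the minimax rate. The constants $c,C>0$ depend only on $r_0,M,A$, and $\varepsilon$ is smaller than a constant of the same kind. We set
$$L=1000\log^{3/2}m,\qquad \lambda_0=4L\varepsilon .$$

### 3.2 The estimator

For $\lambda>0$ and $y\in L^2$ let
$$F(y)=\operatorname*{arg\,min}_{f\in BV(\mathbb T)}\big\{\|y-f\|_2^2+2\lambda\mathrm{TV}(f)\big\}.$$
The ROF estimator is $\hat f=F(Y)$, and its risk is $\mathcal R(\lambda,f^0)=\mathbb E\|\hat f-f^0\|_2^2$. The map $F$ commutes with translations. The following properties are classical.

**Lemma 2 (Properties of the ROF map).** Let $y,y'\in L^2$.

1. For all $g\in BV$,
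$$\langle y-F(y),g-F(y)\rangle\le\lambda\big(\mathrm{TV}(g)-\mathrm{TV}(F(y))\big).\tag{2}$$
2. $\|F(y)\|_2\le\|y\|_2$.
3. If $y\le y'$, then $F(y)\le F(y')$.
4. The function $\Phi(y)=\max_g\{\langle y,g\rangle-\frac12\|g\|_2^2-\lambda\mathrm{TV}(g)\}$ satisfies $\Phi(y)-\Phi(y')\le\langle F(y),y-y'\rangle$.

*Proof.* See Appendix A.2.

## 4 A taste of the main result

The simplest instance of Theorem 8 concerns a disc.

**Theorem 3 (Main result: a special case).** Let $f^0$ be the indicator of a disc of radius $1/4$. Then
$$c\,\varepsilon^{8/7}\le\inf_{\lambda>0}\mathcal R(\lambda,f^0)\le C\varepsilon^{8/7}\log^{12/7}(1/\varepsilon).$$
The upper bound is attained at $\lambda=\lambda_0^{4/7}$.

The following heuristic explains the exponent and is not used in the proofs. Move a piece of the edge of length $\ell$ by a distance $\delta$. This costs $\delta\ell$ in fit and $\lambda\delta^2/\ell$ in length, and it gains $\varepsilon\sqrt{\delta\ell}$ from the noise. The three terms balance at $\delta=\varepsilon^{4/3}\lambda^{-1/3}$, which is the error due to the displaced edge. The penalty also lowers the contrast, which gives an error $\lambda^2$. The sum is smallest at $\lambda=\varepsilon^{4/7}$.

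So the best tuning parameter exceeds the noise level by a power of $\varepsilon$.

## 5 Oracle inequalities

We start from the usual consequence of the optimality conditions.

**Lemma 4 (Basic inequality).** For all $g\in BV$,
$$\|\hat f-Pf^0\|_2^2+\|\hat f-g\|_2^2\le\|g-Pf^0\|_2^2+2\varepsilon\langle\xi,\hat f-g\rangle+2\lambda\big(\mathrm{TV}(g)-\mathrm{TV}(\hat f)\big).$$

*Proof.* See Appendix B.1.

### 5.1 Interpolating field and partial integration

**Definition (Field and slack).** For $1\le K\le m$, a *$K$-field* is a deterministic $K$-Lipschitz map $z:\mathbb T\to\mathbb R^2$ with $|z|\le1$. The *slack* of $f\in BV$ is
$$S_z(f)=\int(1-z\cdot e_f)\,d|Df|\ \ge 0 .$$
The field is *interpolating* for $g$ if $S_z(g)=0$.

An interpolating field equals the direction of $Dg$ wherever $g$ varies. Partial integration gives
$$S_z(f)=\mathrm{TV}(f)+\langle\operatorname{div}z,f\rangle,\qquad |\operatorname{div}z|\le2K.\tag{3}$$

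### 5.2 Bounding the increments of the empirical process

In the next lemma, $p$ is the projected part of the noise and $a$ is the aspect ratio of the rectangles on which we project.

**Lemma 5 (Projection on aligned rectangles).** Let $z$ be a $K$-field and $1/m\le a\le1$. There is a random function $p$ such that, with probability at least $1-m^{-10}$, we have $\|p\|_\infty\le LKa^{-3/2}$ and
$$|\langle\xi-p,f\rangle|\le L\big(a^{1/2}\,\mathrm{TV}(f)+a^{-3/2}S_z(f)\big)\qquad\text{for all }f\in BV .$$

*Proof.* See Appendix B.2.

The gain lies in the factor $a^{1/2}$. We take $a$ as small as the penalty allows.

**Lemma 6 (Absorbing the noise).** Let $z$ be a $K$-field and $\lambda_0\le\lambda\le1$. With probability at least $1-m^{-10}$, for all $f,g\in BV$,
$$\varepsilon\langle\xi,f-g\rangle+\lambda\big(\mathrm{TV}(g)-\mathrm{TV}(f)\big)\le3K\lambda\|f-g\|_1+\tfrac12\lambda_0^{4/3}\lambda^{-1/3}\mathrm{TV}(g)+\tfrac54\lambda S_z(g).$$

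*Proof.* See Appendix B.3.

### 5.3 Fast rates

**Theorem 7 (Oracle inequality).** Let $z$ be a $K$-field and $\lambda_0\le\lambda\le1$. With probability at least $1-m^{-10}$, for all $g\in BV$,
$$\|\hat f-Pf^0\|_2^2\le\|g-Pf^0\|_2^2+9K^2\lambda^2+\tfrac52\lambda S_z(g)+\lambda_0^{4/3}\lambda^{-1/3}\mathrm{TV}(g).$$

*Proof.* Insert Lemma 6, with $f=\hat f$, into Lemma 4. Then use $6K\lambda\|\hat f-g\|_1\le\|\hat f-g\|_2^2+9K^2\lambda^2$. ∎

The choice $z=0$, $\lambda=\lambda_0$ returns the bounded variation rate. Faster rates come from fields with small slack.

**Remark (Comparison with Ortelli and van de Geer, 2020).** The quantity $K^2$ plays the role of their effective sparsity. Their interpolating matrix absorbs the whole remainder of the noise, which leads to nearly parametric rates. Here the slack vanishes for gradients parallel to a unit field, so the normal part of the remainder survives as the last term of Theorem 7. Section 7 shows that this term cannot be removed.

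## 6 Adaptive rates for images with curved edges

### 6.1 Main results

**Theorem 8 (Binary images).** Let $\Omega$ be regular. Then
$$\mathcal R(\lambda,1_\Omega)\le C\big(\lambda^2+\lambda_0^{4/3}\lambda^{-1/3}\big)\qquad\text{for }\lambda_0\le\lambda\le1,$$
$$\mathcal R(\lambda,1_\Omega)\ge c\big(\lambda^2\wedge1+\varepsilon^{4/3}(\lambda\vee\varepsilon)^{-1/3}\big)\qquad\text{for all }\lambda>0 .$$
In particular, $c\,\varepsilon^{8/7}\le\inf_\lambda\mathcal R(\lambda,1_\Omega)\le C\varepsilon^{8/7}\log^{12/7}(1/\varepsilon)$.

**Theorem 9 (Cartoon images).** We have
$$c\,\varepsilon^{16/15}\le\inf_{\lambda>0}\,\sup_{f^0\in\mathcal C}\mathcal R(\lambda,f^0)\le C\varepsilon^{16/15}\log^{8/5}(1/\varepsilon).$$
The upper bound is attained at $\lambda=\lambda_0^{4/5}$.

For binary images the loss of contrast can be undone by thresholding. A constant tuning parameter then becomes affordable.

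**Theorem 10 (Thresholded ROF).** Let $f^0=1_\Omega$ with $\Omega$ regular, let $\lambda=r_0/48$, and put $\hat\Omega=\{\hat f>1/2\}$. Then
$$\mathbb E\|1_{\hat\Omega}-1_\Omega\|_2^2=\mathbb E|\hat\Omega\,\triangle\,\Omega|\le C\varepsilon^{4/3}\log^2(1/\varepsilon).$$

The set $\hat\Omega$ is known to solve the perimeter-penalized segmentation problem (Chambolle et al., 2010). Theorem 10 shows that this classical method is nearly minimax for $C^2$ edges.

### 6.2 Construction of the fields

**Lemma 11 (Fields with small slack).**

1. If $\Omega$ is regular, there is a $(4/r_0)$-field that is interpolating for $1_\Omega$.
2. If $f^0\in\mathcal C$ and $6M/m\le r\le r_0/2$, there is a $(6M/r)$-field $z$ with $S_z(f^0)\le4Mr/r_0$.

*Proof.* See Appendix C.

### 6.3 Proof of the upper bounds in Theorems 8 and 9

Let $f^0\in\mathcal C$, a class that includes the indicators of regular sets. Then $\mathrm{TV}(f^0)\le C$, and Lemma 1 gives
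$$\|f^0-Pf^0\|_2^2\le C/m\le C\varepsilon^{4/3}.$$
By Lemma 2(2) and the Cauchy–Schwarz inequality, an event of probability at most $m^{-10}$ contributes at most $C(1+\varepsilon^2m^2)m^{-5}\le C/m$ to the risk. Theorem 7 with $g=f^0$ therefore gives, for $\lambda_0\le\lambda\le1$,
$$\mathcal R(\lambda,f^0)\le C\big(K^2\lambda^2+\lambda S_z(f^0)+\lambda_0^{4/3}\lambda^{-1/3}\big).$$

Lemma 11(1) now yields the upper bound of Theorem 8, and $\lambda=\lambda_0^{4/7}$ balances its two terms. Lemma 11(2) with $r=r_0\lambda^{1/3}/2$ yields the bound $C(\lambda^{4/3}+\lambda_0^{4/3}\lambda^{-1/3})$, which is of order $\lambda_0^{16/15}$ at $\lambda=\lambda_0^{4/5}$. ∎

### 6.4 Proof of Theorem 10

For $\eta>0$ put $u_1=\min\{(\hat f-1/2)_+,\eta\}$ and $u_2=\hat f-u_1$. Both are nondecreasing Lipschitz functions of $\hat f$, so the coarea formula gives $\mathrm{TV}(\hat f)=\mathrm{TV}(u_1)+\mathrm{TV}(u_2)$.

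Apply (2) with $g=u_2+\eta1_\Omega$, divide by $\eta$, and let $\eta\to0$. Since $u_1/\eta\to1_{\hat\Omega}$ in $L^2$, lower semicontinuity shows that $1_{\hat\Omega}\in BV$ and that $h=1_{\hat\Omega}-1_\Omega$ satisfies
$$\langle\hat f-Y,h\rangle\le\lambda\big(\mathrm{TV}(1_\Omega)-\mathrm{TV}(1_{\hat\Omega})\big).$$
We have $\langle\hat f-\frac12,h\rangle\ge0$ and $\langle\frac12-1_\Omega,h\rangle=\frac12\|h\|_1$. Hence
$$\tfrac12\|h\|_1\le\|P1_\Omega-1_\Omega\|_1+\varepsilon\langle\xi,h\rangle+\lambda\big(\mathrm{TV}(1_\Omega)-\mathrm{TV}(1_{\hat\Omega})\big).$$

Apply Lemma 6 with the field of Lemma 11(1), for which $3K\lambda=1/4$. With probability at least $1-m^{-10}$ we obtain $\frac14\|h\|_1\le C/m+C\lambda_0^{4/3}$. Otherwise $\|h\|_1\le1$. ∎

## 7 Lower bounds

We first show that the noise displaces the edge. We then show that a large penalty shrinks the contrast.

### 7.1 Displacement of the edge

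For a set $E$ define the mean response
$$u_E=P\,\mathbb E\,F(P1_E+\varepsilon\xi).$$
By Lemma 2(3), $u_E$ is increasing in $E$. Moreover $u_{E+v}=u_E(\cdot-v)$ for $v\in m^{-1}\mathbb Z^2$.

The next lemma finds a small disc to which ROF responds all the way out to its boundary. It needs no relation between $\lambda$ and the noise level.

**Lemma 12 (Response to a small disc).** Let $24\lambda\le R\le1/4$ and $\delta\ge11/m$, with $R/\delta$ a positive integer. There is $\rho\in\{\delta,2\delta,\dots,R\}$ such that the function
$$U(\theta)=\max_{\rho-\delta\le t\le\rho}\big(u_{B(0,\rho)}(t\theta)\big)_+,\qquad\theta\in\mathbb S^1,$$
satisfies $\int_{\mathbb S^1}U^2\ge\pi/8$.

*Proof.* See Appendix D.1.

We will push this disc slightly through the edge. The protruding cap is small.

**Lemma 13 (Area of a cap).** Let $\Omega$ be regular, let $x\in\partial\Omega$ have outer normal $\theta$, and let $\delta\le R\le r_0/2$. Then
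$$|B(x-R\theta,R+4\delta)\setminus\Omega|\le360\,\delta^{3/2}R^{1/2}.$$

*Proof.* See Appendix D.2.

**Proposition 14 (The noise displaces the edge).** If $\Omega$ is regular and $0<\lambda\le\varepsilon^{4/7}$, then $\mathcal R(\lambda,1_\Omega)\ge c\,\varepsilon^{4/3}(\lambda\vee\varepsilon)^{-1/3}$.

*Proof.* Put $R=24(\lambda\vee\varepsilon)$ and $\delta'=\varepsilon^{4/3}R^{-1/3}/51$, so that $\delta'\le R$. Choose $\delta\in[\delta'/2,\delta']$ with $R/\delta$ an integer. Then
$$360\,\delta^{3/2}R^{1/2}\le\varepsilon^2.$$
For small $\varepsilon$ we also have $R\le r_0/4$ and $\delta\ge c\,\varepsilon^{8/7}\ge11/m$. Let $\rho$ and $U$ be as in Lemma 12.

Fix $x\in\partial\Omega$ with outer normal $\theta$, and let $y=x+s\theta$ with $\delta\le s\le2\delta$. We claim that
$$\mathbb E\,(P\hat f)(y)^2\ge U(\theta)^2/e.\tag{4}$$

We may assume $U(\theta)>0$. Choose $t\in[\rho-\delta,\rho]$ attaining $U(\theta)$, and choose $v\in m^{-1}\mathbb Z^2$ such that $t\theta+v$ and $y$ lie in the same pixel. Then
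$$|v-(x-\rho\theta)|\le s+(\rho-t)+\sqrt2/m\le4\delta .$$
So the disc $B'=B(v,\rho)$ lies in $B(x-R\theta,R+4\delta)$, and Lemma 13 gives $|B'\setminus\Omega|\le\varepsilon^2$. By translation invariance and monotonicity,
$$U(\theta)=u_{B'}(y)\le u_{\Omega\cup B'}(y).$$

The data under $1_{\Omega\cup B'}$ are the data under $1_\Omega$ shifted by $P1_{B'\setminus\Omega}$. The likelihood ratio therefore has second moment $\exp(\|P1_{B'\setminus\Omega}\|_2^2/\varepsilon^2)\le e$. The Cauchy–Schwarz inequality gives $u_{\Omega\cup B'}(y)\le\{e\,\mathbb E(P\hat f)(y)^2\}^{1/2}$, which proves (4).

The point $y$ has distance $s>\sqrt2/m$ from $\Omega$, so $P1_\Omega(y)=0$. The map $(x,s)\mapsto x+s\theta(x)$ is injective on $\partial\Omega\times[\delta,2\delta]$, with Jacobian at least $1/2$. Integrating (4), we get
$$\mathcal R(\lambda,1_\Omega)\ge\mathbb E\|P\hat f-P1_\Omega\|_2^2\ge\frac{\delta}{2e}\int_{\partial\Omega}U(\theta(x))^2\,dx .$$
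The normal map $\theta:\partial\Omega\to\mathbb S^1$ is onto, because $\Omega$ is a bounded planar set. Its derivative with respect to arc length is at most $1/r_0$. The last integral is thus at least $r_0\int_{\mathbb S^1}U^2\ge\pi r_0/8$. ∎

### 7.2 Shrinkage

**Lemma 15 (Effect of a large penalty).**

1. If $\Omega$ is regular and $\lambda\ge\varepsilon^{4/7}$, then $\mathcal R(\lambda,1_\Omega)\ge c(\lambda^2\wedge1)$.
2. Let $q=\lceil\varepsilon^{-4/15}\rceil$ and $f^0(x)=(2\pi q)^{-2}\cos(2\pi qx_1)$. Then $f^0\in\mathcal C$, and $\mathcal R(\lambda,f^0)\ge c\,\varepsilon^{16/15}$ for all $\lambda\ge\varepsilon^{4/5}$.

*Proof.* See Appendix D.3.

### 7.3 Proof of the lower bounds in Theorems 8 and 9

Consider the two terms in the lower bound of Theorem 8. For $\lambda\le\varepsilon^{4/7}$ the second term is the larger, and Proposition 14 applies. For $\lambda\ge\varepsilon^{4/7}$ the first is the larger, and Lemma 15(1) applies. In both cases the larger term is at least $\varepsilon^{8/7}$.

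For Theorem 9 and $\lambda\le\varepsilon^{4/5}$, take $f^0=1_\Omega$. Proposition 14 gives a risk of at least $c\,\varepsilon^{4/3-4/15}=c\,\varepsilon^{16/15}$. For $\lambda\ge\varepsilon^{4/5}$ use Lemma 15(2). ∎

## 8 Conclusion

We determined the risk of ROF denoising on the two standard classes of images with curved edges. The rates $\varepsilon^{8/7}$ and $\varepsilon^{16/15}$ lie strictly between the bounded variation rate and the minimax rate. A stronger penalty locates the edge more precisely but removes more contrast, and no value of $\lambda$ escapes both effects. For binary images, thresholding removes the second effect and restores the minimax rate up to a logarithm.

Logarithmic factors still separate our upper and lower bounds. The lower bounds concern deterministic tuning parameters. We have not treated pixel grids coarser than $\varepsilon^{4/3}$ or dimensions above two.

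## Appendix A. Proofs of Sections 2 and 3

### A.1 Proof of Lemma 1

The derivative $D_iPf$ consists of the jumps between pixels that are adjacent in direction $i$. With $e_i$ the $i$th coordinate vector,
$$|D_iPf|(\mathbb T)=m\,\|Pf(\cdot+e_i/m)-Pf\|_1\le m\,\|f(\cdot+e_i/m)-f\|_1\le|D_if|(\mathbb T).$$
The second claim follows from $|Df|\le|D_1f|+|D_2f|\le\sqrt2|Df|$. For the third, sum (1) over the pixels. ∎

### A.2 Proof of Lemma 2

Inequality (2) is the first order condition of the convex problem. Taking $g=0$ in (2) gives $\|F(y)\|_2^2\le\langle y,F(y)\rangle$, which is part 2.

For part 3, use (2) at $y$ with $g=F(y)\wedge F(y')$, and at $y'$ with $g=F(y)\vee F(y')$. Put $u=(F(y)-F(y'))_+$. Adding the two inequalities gives $\langle y'-y,u\rangle+\|u\|_2^2\le0$, so $u=0$.

The maximum defining $\Phi(y)$ is attained at $F(y)$. Using $F(y)$ as a candidate in $\Phi(y')$ gives part 4. ∎

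## Appendix B. Proofs of Section 5

### B.1 Proof of Lemma 4

Insert $Y=Pf^0+\varepsilon\xi$ into (2) and use
$$2\langle Pf^0-\hat f,g-\hat f\rangle=\|\hat f-Pf^0\|_2^2+\|\hat f-g\|_2^2-\|g-Pf^0\|_2^2 .\qquad∎$$

### B.2 Proof of Lemma 5

*The rectangles.* Let $N=\lceil8K/a\rceil$ and $s=1/N$, so that $a/(9K)\le s\le a/(8K)$. Partition $\mathbb T$ into $N^2$ squares $Q$ of side $s$, with centers $x_Q$. Choose orthogonal unit vectors $\nu_Q,\tau_Q$ with $\tau_Q\cdot z(x_Q)=0$.

Let $Q^*$ be the open square with center $x_Q$, side $2s$, and sides parallel to $\nu_Q$ and $\tau_Q$. Then $Q\subset Q^*$, each point of $\mathbb T$ lies in at most nine of the $Q^*$, and $|z-z(x_Q)|\le a$ on $Q^*$.

Put $k=\lceil1/a\rceil$ and $b=1/k\in[a/2,a]$. Cut $Q^*$ into $k$ strips, of length $2s$ along $\tau_Q$ and width $2sb$ along $\nu_Q$. These are the rectangles of level $0$. Repeated quartering gives rectangles of level $j$, with sides $\ell_j=2^{1-j}s$ and $b\ell_j$. We stop at level $J=\lceil\log_2m\rceil$.

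For a strip $I$ let $\varphi_I=|I|^{-1/2}1_I$. Each rectangle $I$ of level $j<J$ carries three Haar functions $\psi$. They have mean zero and satisfy $|\psi|=|I|^{-1/2}=b^{-1/2}\ell_j^{-1}$ on $I$. Together with the $\varphi_I$, they form an orthonormal basis of the functions on $Q^*$ that are constant on the rectangles of level $J$.

*The event.* Consider the variables $\langle\xi,1_Q\varphi_I\rangle$ and $\langle\xi,1_Q\psi\rangle$ for all $Q$, and the pixel values of $\xi/m$. They are centered Gaussian with variance at most one. Their number is $N^2k4^J+m^2\le649m^7$. With probability at least $1-1298m^{-11}\ge1-m^{-10}$, all of them are bounded in absolute value by $T=6\sqrt{\log m}$. We work on this event.

*The projected part.* Define
$$p=\sum_Q\ \sum_{I\text{ strip of }Q^*}\langle\xi,1_Q\varphi_I\rangle\,\varphi_I .$$
At each point at most nine terms are nonzero. Therefore
$$\|p\|_\infty\le\frac{9T}{2s\sqrt b}\le58\,TKa^{-3/2}\le LKa^{-3/2}.$$

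*The remainder.* Let $f\in BV$, and define the measure $\mu_Q=|D_{\tau_Q}f|+b\,|D_{\nu_Q}f|$ on $Q^*$. For a rectangle $I$ of level $j$, inequality (1) gives $\int_I|f-f_I|\le\ell_j\mu_Q(I)$. Its Haar functions thus satisfy $|\langle\psi,f\rangle|\le b^{-1/2}\mu_Q(I)$.

Let $f_Q^J$ be the function on $Q^*$ obtained by averaging $f$ over the rectangles of level $J$. Write $\langle\xi,f\rangle=\sum_Q\langle\xi1_Q,f\rangle$ and expand $f_Q^J$ in the basis above. This gives
$$\langle\xi-p,f\rangle=\sum_Q\Big\{\sum_\psi\langle\xi,1_Q\psi\rangle\langle\psi,f\rangle+\langle\xi1_Q,f-f_Q^J\rangle\Big\}.$$
For fixed $Q$, each of the $J$ levels contributes at most $3Tb^{-1/2}\mu_Q(Q^*)$ in absolute value. The last term is at most $mT\ell_J\mu_Q(Q^*)\le T\mu_Q(Q^*)$. Hence
$$|\langle\xi-p,f\rangle|\le(3J+1)\,T\,b^{-1/2}\sum_Q\mu_Q(Q^*).\tag{5}$$

*Using the slack.* Since $|z|\le1$, we have $|e_f-z|^2\le2(1-z\cdot e_f)$. On $Q^*$ it follows that
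$$|\tau_Q\cdot e_f|=|\tau_Q\cdot(e_f-z(x_Q))|\le\sqrt{2(1-z\cdot e_f)}+a\le\frac{1-z\cdot e_f}{a}+\frac{3a}2 .$$
As $b\le a$, this gives
$$\sum_Q\mu_Q(Q^*)\le9\Big(\frac{S_z(f)}a+\frac{5a}2\mathrm{TV}(f)\Big).$$
Insert this into (5), and use $b^{-1/2}\le\sqrt{2/a}$ and $3J+1\le5\log m$. The resulting constant is at most $960\log^{3/2}m\le L$. ∎

### B.3 Proof of Lemma 6

Take $a=(\lambda_0/\lambda)^{2/3}\in[1/m,1]$. Then
$$\varepsilon La^{-3/2}=\lambda/4,\qquad\varepsilon La^{1/2}=\lambda a^2/4,\qquad\lambda a^2=\lambda_0^{4/3}\lambda^{-1/3}.$$
Let $h=f-g$. On the event of Lemma 5, applied to $f$ and to $g$,
$$\varepsilon\langle\xi,h\rangle\le\varepsilon\langle p,h\rangle+\frac{\lambda a^2}4\big(\mathrm{TV}(f)+\mathrm{TV}(g)\big)+\frac\lambda4\big(S_z(f)+S_z(g)\big).$$
By (3), $\mathrm{TV}(f)=\mathrm{TV}(g)+S_z(f)-S_z(g)-\langle\operatorname{div}z,h\rangle$. Substituting this for both occurrences of $\mathrm{TV}(f)$, we bound the left side of the lemma by
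$$\Big\langle\varepsilon p+\lambda\Big(1-\frac{a^2}4\Big)\operatorname{div}z,\ h\Big\rangle+\frac{\lambda a^2}2\mathrm{TV}(g)+\frac{5-a^2}4\lambda S_z(g)-\frac{3-a^2}4\lambda S_z(f).$$
The last term is nonpositive. Finally, $\varepsilon\|p\|_\infty\le K\lambda/4$ and $|\operatorname{div}z|\le2K$. ∎

## Appendix C. Proof of Lemma 11

*Part 1.* Take $z=(1-2|d|/r_0)_+\nabla d$. Its gradient is bounded by $4/r_0$. On $\partial\Omega$ it equals the inner normal, which is the direction of $D1_\Omega$.

*Part 2.* For a vector or a scalar $v$ put $\vartheta(v)=v/(|v|\vee r)$. This map is $(1/r)$-Lipschitz, and it satisfies $|\vartheta|\le1$ and $|v|-v\cdot\vartheta(v)\le r$. Let $\omega=(1-|d|/r)_+$ and define
$$z=\omega\,\vartheta(f_1-f_2)\,\nabla d+(1-\omega)\,\vartheta(\nabla f_i),$$
with $i=1$ on $\Omega$ and $i=2$ outside.

Then $|z|\le1$, and $z$ is continuous because $\omega=1$ on $\partial\Omega$. On each side of the edge its gradient is at most
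$$\frac2r+\frac{2M}r+\frac2{r_0}+\frac Mr\le\frac{6M}r .$$

The measure $Df^0$ has density $\nabla f_i$ off the edge. On the edge it has density $(f_1-f_2)\nabla d$ with respect to length. So the edge contributes at most $r/(2r_0)$ to the slack, and the set $\{|d|\ge r\}$ at most $r$. The rest of the tube $\{|d|<r\}$ has area at most $r/r_0$ and contributes at most $2Mr/r_0$. The sum is at most $4Mr/r_0$. ∎

## Appendix D. Proofs of Section 7

### D.1 Proof of Lemma 12

Let $\Psi(\rho)=\mathbb E\,\Phi(P1_{B(0,\rho)}+\varepsilon\xi)$ and $y=P1_{B(0,R)}$. Using the candidate $g=F(\varepsilon\xi)+y$ and the triangle inequality for $\mathrm{TV}$, we find
$$\Phi(y+\varepsilon\xi)\ge\Phi(\varepsilon\xi)+\tfrac12\|y\|_2^2+\varepsilon\langle\xi,y\rangle-\lambda\mathrm{TV}(y).$$
Here $\|y\|_2^2\ge\pi(R-\sqrt2/m)^2\ge\frac34\pi R^2$, and $\mathrm{TV}(y)\le3\pi R$ by Lemma 1. Taking expectations and using $R\ge24\lambda$ gives
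$$\Psi(R)-\Psi(0)\ge\pi R^2/4 .$$

Let $A_\rho=B(0,\rho)\setminus B(0,\rho-\delta)$. By Lemma 2(4),
$$\Psi(\rho)-\Psi(\rho-\delta)\le\int_{A_\rho}u_{B(0,\rho)} .$$
Sum this over $\rho=\delta,\dots,R$. The annuli have total area $\pi R^2$, so for some $\rho$ the mean of $u_{B(0,\rho)}$ over $A_\rho$ is at least $1/4$. In polar coordinates this implies $\frac1{2\pi}\int U\ge\frac14$. The Cauchy–Schwarz inequality then gives $\int U^2\ge\pi/8$. ∎

### D.2 Proof of Lemma 13

The set $\Omega$ contains $B(x-r_0\theta,r_0)$. Describe a point of the cap by polar coordinates $(t,\phi)$ around $x-R\theta$, with $\phi\in[-\pi,\pi]$ measured from $\theta$. Then $t\le R+4\delta$ and
$$(t+r_0-R)^2-2t(r_0-R)(1-\cos\phi)\ge r_0^2 .$$
This forces $t\ge R$, and hence
$$Rr_0(1-\cos\phi)\le(r_0+4\delta)^2-r_0^2\le16\,\delta r_0 .$$
Since $1-\cos\phi\ge2\phi^2/\pi^2$, we get $|\phi|\le9\sqrt{\delta/R}$. The area is at most $4\delta\cdot5R\cdot18\sqrt{\delta/R}$. ∎

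### D.3 Proof of Lemma 15

Apply Lemma 5 with $z=0$ and $K=a=1$ to $f-\bar f$. By (1), $\|f-\bar f\|_1\le\sqrt2\,\mathrm{TV}(f)$. So with probability at least $1/2$,
$$\varepsilon|\langle\xi,f-\bar f\rangle|\le(2+\sqrt2)L\varepsilon\,\mathrm{TV}(f)\le\lambda_0\mathrm{TV}(f)\qquad\text{for all }f\in BV.$$
We work on this event. In both parts of the lemma $\lambda\ge2\lambda_0$ for small $\varepsilon$. Let $\gamma=\int\hat f$. Inequality (2) with the constant $g=\gamma$ gives
$$\frac\lambda2\,\mathrm{TV}(\hat f)\le\langle Pf^0-\hat f,\hat f-\gamma\rangle.\tag{6}$$

*Part 1.* If $\hat f$ is constant, then $\|\hat f-1_\Omega\|_2^2\ge|\Omega|(1-|\Omega|)\ge c$. Otherwise (6) and the Sobolev inequality give $\|\hat f-P1_\Omega\|_2\ge\lambda/(2C_S)$. Since $\|P1_\Omega-1_\Omega\|_2\le C\varepsilon^{2/3}=o(\varepsilon^{4/7})$, it follows that $\|\hat f-1_\Omega\|_2\ge c\lambda$.

*Part 2.* The function $f^0$ belongs to $\mathcal C$, with $f_1=f_2$. It equals $\partial_1G$ for a periodic $G$ with $\|G\|_\infty=(2\pi q)^{-3}\le\lambda/4$. Partial integration and Lemma 1 give
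$$\langle Pf^0,\hat f-\gamma\rangle=\langle f^0,P\hat f\rangle\le\frac\lambda4\,\mathrm{TV}(\hat f).$$
Also $\langle\hat f,\hat f-\gamma\rangle\ge0$. Hence (6) forces $\hat f$ to be constant. As $f^0$ has mean zero, the loss is then at least $\|f^0\|_2^2=\frac12(2\pi q)^{-4}\ge c\,\varepsilon^{16/15}$. ∎
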